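# Freeness of all orders: moment characterizations and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redelmeier proved that real second-order freeness, defined by a rule for the moments of centred alternating words, is equivalent to the vanishing of mixed cumulants. We extend this equivalence to every order and every genus, in the real and complex settings. We give two moment rules: a recursion with coefficients ±1, and a closed formula that generalizes spoke diagrams. The complex planar case answers a question of Collins, Mingo, Śniady and Speicher. We also prove that, up to substitution in the expansion parameter, the resulting product is the only natural associative deformation of the free product given by conditional expectations.

## 1. Introduction

The functional $\varphi_g(a_1,\dots,a_n)$ of *type* $(g,n)$ models the coefficient of $N^{2-2g-n}$ in the $n$th classical cumulant of traces of $N\times N$ random matrices. The genus $g$ may be a half-integer.

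**Previous results.** An equivalence between a moment rule and the vanishing of mixed cumulants is known in the following cases.

| Type | Complex case | Real case |
|---|---|---|
| $(0,1)$ | Speicher [S1] | the same |
| $(0,2)$ | Mingo–Speicher [MS]; Collins–Mingo–Śniady–Speicher [CMSS] | Redelmeier [R1], [R2, §3] |
| $(\frac12,1)$ | Février–Nica [FN] | Cébron–Mingo [CM] |

These are exactly the types with $2g-2+n\le0$. Beyond them, freeness has been *defined* by the vanishing of mixed cumulants. In the complex case this was done in [CMSS] for genus zero and in [BCGLS] for all genera.

The authors of [CMSS] ask for a definition in terms of moments, and write: "we are not aware of such a reformulation for third and higher order freeness." In the real case, [R2, §4.3] gives one implication at higher orders, with an answer still expressed in cumulants. I know of no earlier moment characterization for a type with $2g-2+n>0$.

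**New results.**

- Theorem A proves the equivalence for all types, and for each truncation of the theory separately. The main theorem of [R2] is the real case of type $(0,2)$. Section 6 spells out third order.
- Theorem B classifies the natural associative deformations of the free product. Under its axioms, second-order freeness has only one extension to higher planar orders. This is a higher-order counterpart of the classification of universal products [S2, Mu].

Section 8 shows that the real theory also governs symplectically invariant matrices with the trace $\operatorname{Re}\operatorname{tr}$, which is the quaternionic setting of [R2, §5]. Quaternion-valued traces are not treated.

**Borrowed ideas.** We use Weingarten calculus [C, CS], matrix cumulants [CC], and surfaces assembled from pieces, as in [R2, BCGLS, MP]. Lemma 4 is a formal Schwinger–Dyson equation. Such equations appear in [V, CGM, GN], and the one-trace orthogonal version is in [CM, §4]. Guionnet and Novak [GN] derive from them a topological recursion for unitary matrix models. The proofs of Theorems A and B below are self-contained.

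## 2. Definitions and results

### 2.1 Spaces

We treat the complex case, $\epsilon=0$, and the real case, $\epsilon=1$, together. Algebras are unital and over $\mathbb C$. In the real case they carry a linear anti-automorphism $a\mapsto a^t$ with $a^{tt}=a$, respected by subalgebras and homomorphisms. In the complex case, everything involving transposes is omitted.

Order the types $(g,n)\in\frac12\mathbb Z_{\ge0}\times\mathbb Z_{\ge1}$ by
$$(g',n')\preceq(g,n)\iff g'\le g\ \text{ and }\ g'+n'\le g+n .$$
Fix a nonempty downward closed set $\Lambda$ of types. For example, $\{(0,1),\dots,(0,m)\}$ gives the theory of order $m$.

A **$\Lambda$-space** is an algebra $A$ with symmetric multilinear maps $\varphi_g:A^n\to\mathbb C$, for $(g,n)\in\Lambda$, that are tracial and transpose-invariant in each argument. We require $\varphi_0(1)=1$. The functionals of all other types must vanish when an argument is $1$. Functionals of negative genus are zero.

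### 2.2 Diagrams and cumulants

A *word* is a nonempty finite sequence of elements, called *letters*. Inside $\varphi_g$ or a trace, a word stands for its product.

Let $L$ be a finite indexed family of letters. Give each letter $l$ a left end $l^-$ and a right end $l^+$. Let $P(L)$ be the set of pairings of these ends. In the complex case, allow only pairings that join left ends to right ends. Let $\iota$ be the pairing that joins $l^-$ to $l^+$ for every $l$.

For $p,q\in P(L)$, the multigraph $p\cup q$ is a disjoint union of loops. Let $\ell(p,q)$ be their number. Then $\ell(p,q)\le|L|$, with equality exactly when $p=q$.

The *words of $p$* are read along the loops of $p\cup\iota$. We write $a$ when the letter $a$ is crossed from left to right, and $a^t$ otherwise. In the complex case we always read from left to right. Conversely, a list of words determines $L$ and $p$.

A **diagram** on words $w_1,\dots,w_n$ with pairing $p$ consists of the following data.

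- A pairing $q\in P(L)$, whose edges are called *arcs*. The loops of $q\cup\iota$ are *black* and those of $p\cup q$ are *white*.
- A partition of the black loops and a partition of the white loops. The blocks are called *pieces*.
- A genus $g_X\in\frac12\mathbb Z_{\ge0}$ for each piece $X$.

If $X$ has $n_X$ loops, put $\chi_X=2-2g_X-n_X$. Call $X$ a *disc* if $\chi_X=1$.

Along the loops of each piece $X$, attach to the graph $p\cup q\cup\iota$ a connected surface with $n_X$ boundary circles and Euler characteristic $\chi_X$. The result is a compact surface $\Sigma$ with boundary $p\cup\iota$, and
$$\chi(\Sigma)=\sum_X\chi_X-|L|. \tag{1}$$
The choice of attached surfaces is not part of the diagram. The diagram has *type* $(g,n)$ if $\Sigma$ is connected and $\chi(\Sigma)=2-2g-n$.

A black piece $V$ carries a list of words of $q$, also denoted $V$. The **cumulants** $\kappa_g$ are the functions of lists of words defined by
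$$\varphi_g(w_1,\dots,w_n)=\sum_{\substack{\text{diagrams of type }(g,n)\\ \text{all white pieces discs}}}\ \prod_{V\text{ black}}\kappa_{g_V}(V). \tag{2}$$
Section 3 shows that this determines them. For $g=0$, (2) is the moment–cumulant relation of [R2] in the real case and of [CMSS] in the complex case. For $\epsilon=0$ and general $g$, it is that of [BCGLS].

### 2.3 Three conditions

Let $(A_i)_{i\in I}$ be finitely many subalgebras. From now on each letter has a *colour* $i$ and belongs to $A_i$. A word is **reduced** if its letters are centred for $\varphi_0$, and either it has length one or cyclically adjacent letters have different colours.

Each condition below is imposed for all $(g,n)\in\Lambda$.

**(C) Cumulant condition.** $\kappa_g(w_1,\dots,w_n)=0$ whenever the letters are not all of one colour.

For the next condition, fix a colour $i$. For a word $y=b_1\cdots b_r$, with indices modulo $r$, put
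$$\sigma_k(y)=\mathbf 1[b_k\text{ has colour }i]-\mathbf 1[b_{k+1}\text{ has colour }i],$$
$$Dy=\sum_{k=1}^r\sigma_k(y)\,b_{k+1}\cdots b_rb_1\cdots b_k,\qquad \nabla y=Dy-\epsilon(Dy)^t .$$
Whenever a word $w=a_1\cdots a_m$ is distinguished, $i$ is the colour of $a_1$, and we write
$$u_k=a_1\cdots a_k,\qquad v_k=a_{k+1}\cdots a_m .$$

**(R) Recursive rule.** First, $\varphi_g(a_1,\dots,a_n)=0$ for single letters that are not all of one colour. Second, if $w$ is reduced of length $m\ge2$ and $W$ is a list of $n-1$ reduced words, then
$$\begin{aligned}
\varphi_g(w,W)={}&\sum_{y\in W}\varphi_g(w\nabla y,W\setminus y)+\epsilon\,\varphi_{g-\frac12}(w,W)\\
&+\sum_{k=1}^{m-1}\sigma_k(w)\Big[\varphi_{g-1}(u_k,v_k,W)-\epsilon\,\varphi_{g-\frac12}(u_kv_k^t,W)\\
&\hspace{7em}+\sum\nolimits'\varphi_{g_1}(u_k,W_1)\,\varphi_{g_2}(v_k,W_2)\Big].
\end{aligned}\tag{3}$$
The primed sum is over $g_1+g_2=g$ and $W_1\sqcup W_2=W$, omitting terms with a factor of type $(0,1)$. Every functional on the right has type $\preceq(g,n)$ and a strictly smaller value of $2g-2+n$.

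A **spoke diagram** is a diagram on reduced words with three properties.

1. The letters of each black piece have a single colour.
2. No black disc carries just one letter.
3. The two ends of each one-letter word are joined by an arc, and the resulting white loop is a disc on its own. This arc and this disc are called *trivial*.

The white pieces are weighted by universal constants. Give $\mathbb C[x_i]/(x_i^2)$, with $x_i^t=x_i$, the functionals for which $\varphi_0(x_i)=1$ and all other types vanish. Let $\omega_g$ be the functionals of the free product of these spaces, provided by Theorem A(1).

Along a white loop, read a word by writing $x_i$ for each arc of colour $i$. In the complex case, cross each arc from its $-$ end to its $+$ end. This defines $\omega_{g_U}(U)$ for each white piece $U$.

**(S) Spoke rule.** For reduced words $w_1,\dots,w_n$,
$$\varphi_g(w_1,\dots,w_n)=\sum_{\substack{\text{spoke diagrams}\\ \text{of type }(g,n)}}\ \prod_{U\text{ white}}\omega_{g_U}(U)\prod_{V\text{ black}}\varphi_{g_V}(V). \tag{4}$$

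The right side involves only moments of the individual algebras $A_i$. For a piece $X$ other than a trivial disc, let $d_X$ be its number of nontrivial arcs. Define its *defect* to be $\delta_X=d_X-2\chi_X$.

> **Theorem A.** The following hold for every $\Lambda$, in the real and complex cases.
>
> 1. Given $\Lambda$-spaces $A_i$, their unital algebraic free product has a unique $\Lambda$-space structure that extends the given ones and satisfies (R).
> 2. For subalgebras of any $\Lambda$-space, conditions **(C), (R) and (S) are equivalent**. In (C), it suffices to take letters from transpose-stable generating sets.
> 3. The weights $\omega_{g_U}(U)$ are integers. In a spoke diagram of type $(g,n)$, the defects are nonnegative and
> $$\sum_X\delta_X=2(2g-2+n).$$

We call such subalgebras *$\Lambda$-free*. By part 3, for a fixed type only finitely many weights $\omega$ occur, up to renaming colours, however long the words are.

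### 2.4 Uniqueness

Let $T(A)$ be the commutative algebra generated by symbols $\operatorname{tr}a$, linear in $a$, subject to
$$\operatorname{tr}(ab)=\operatorname{tr}(ba),\qquad \operatorname{tr}(a^t)=\operatorname{tr}a,\qquad \operatorname{tr}1=1 .$$
A *state* means a unital, tracial, transpose-invariant linear functional on $A$, or equivalently a character of $T(A)$.

Let $\hbar$ be a formal variable, and put $N=\hbar^{-1}$ and $\operatorname{Tr}=N\operatorname{tr}$. Giving functionals of all types is equivalent to giving a *law*. This is a unital linear map $E:T(A)\to\mathbb C[[\hbar]]$ whose classical cumulants have the form
$$\operatorname{cum}(\operatorname{Tr}a_1,\dots,\operatorname{Tr}a_n)=\sum_{g\ge0}N^{2-2g-n}\varphi_g(a_1,\dots,a_n). \tag{5}$$

A **universal deformation of the free product** is a family of linear maps
$$\Delta'_{A,B}:T(A*B)\to(T(A)\otimes T(B))[[\hbar]],$$
one for each pair of algebras, with the following properties.

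- **(U1)** It is a conditional expectation: it is $T(A)\otimes T(B)$-linear and sends $1$ to $1$.
- **(U2)** It is natural under homomorphisms of $A$ and of $B$.
- **(U3)** It is associative: $(\Delta'_{A,B}\otimes1)\Delta'_{A*B,C}=(1\otimes\Delta'_{B,C})\Delta'_{A,B*C}$.
- **(U4)** For states $\tau_1,\tau_2$, the map $(\tau_1\otimes\tau_2)\Delta'$ agrees modulo $\hbar$ with the character given by Voiculescu's free product $\tau_1*\tau_2$.

Such a family assigns to laws $E_1,E_2$ the joint functional $(E_1\otimes E_2)\Delta'$. We assume neither symmetry in $A$ and $B$ nor that this functional has the scaling (5).

> **Theorem B.** The free product of Theorem A is given by a universal deformation $\Delta$. In the complex case $\Delta$ depends only on $\hbar^2$. The universal deformations are exactly the families obtained from $\Delta$ by substituting
> $$\hbar\mapsto\theta\quad\text{(real case)},\qquad \hbar^2\mapsto\eta\quad\text{(complex case)},$$
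> where $\theta$, respectively $\eta$, is a uniquely determined element of $\hbar\mathbb C[[\hbar]]$.
>
> Suppose also that $\Delta'$ has the usual second-order normalization: $\Delta'\equiv\Delta\pmod{\hbar^3}$ on all elements $\operatorname{tr}(ab)\operatorname{tr}(a'b')$ with $a,a'\in A$ and $b,b'\in B$. Then $(E_1\otimes E_2)\Delta'$ is a law, and its genus-zero functionals of every order are those of Theorem A.

## 3. Topological preliminaries

**Lemma 1.** In a diagram of type $(g,n)$, every piece satisfies $(g_X,n_X)\preceq(g,n)$. In particular, $g\ge0$.

*Proof.* Shrink $X$ by removing a collar of its boundary. Let $Y_1,\dots,Y_k$ be the components of the closure of its complement in $\Sigma$, and let $h_j\ge0$ be their genera.

Each $Y_j$ contains one of the $n_X$ collars, because $\Sigma$ is connected. Each collar meets $\partial\Sigma$, because each black or white loop contains an edge of $p\cup\iota$. Thus $k\le\min(n,n_X)$.

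The $Y_j$ have $n+n_X$ boundary circles in total. Additivity of the Euler characteristic gives
$$g=g_X+\sum_jh_j+n_X-k .$$
Both inequalities follow. ∎

Hence (2) and (4) are finite sums involving only types in $\Lambda$.

Equation (2) is triangular. A term with several black pieces involves only cumulants with fewer letters. A term with one black piece $V$ has
$$\chi_V=\chi(\Sigma)+|L|-\ell(p,q)\ge\chi(\Sigma),$$
with equality only for the term $\kappa_g(w_1,\dots,w_n)$. Induction on $|L|$, and then on $2g-2+n$, therefore defines the cumulants uniquely. It also shows that they are invariant under permuting, rotating and transposing words.

We will repeatedly use the exponential formula in the following form. Suppose joint moments are sums over all diagrams, with weights multiplicative over the components of $\Sigma$. Then the classical cumulants are the corresponding sums over connected diagrams.

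**Lemma 2.** In a spoke diagram of type $(g,n)$, the defects are nonnegative and sum to $2(2g-2+n)$. A piece of defect zero is either a *bigon*, meaning a disc with two arcs, or has $\chi_X=d_X=0$. In the second case it is the only nontrivial piece.

*Proof.* Only a disc can have negative defect. A black disc carries at least two letters, so it has at least two arcs, all nontrivial. On a nontrivial white loop, each $p$-edge changes colour and each arc preserves colour. Such a loop therefore also has at least two arcs. This proves nonnegativity.

Suppose there are $n_1$ one-letter words. Each nontrivial arc borders one black piece and one white piece. Summing over nontrivial pieces and using (1), we get
$$\sum d_X=2(|L|-n_1),\qquad \sum\chi_X=\chi(\Sigma)+|L|-n_1 .$$
Thus $\sum\delta_X=-2\chi(\Sigma)$.

Finally, a piece without nontrivial arcs, together with its adjacent trivial discs, is a whole component of $\Sigma$. ∎

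## 4. The conditional expectation $\Delta$

Let $F=*_iA_i$ and $T_0=\bigotimes_iT(A_i)$. For now, extend scalars to $\mathbb C(\hbar)$. Write $\operatorname{Tr}_p$ and $\operatorname{tr}_p$ for the products of the traces of the words of $p$.

Let $L_i$ be the letters of colour $i$. Let $P_0(L)=\prod_iP(L_i)$ be the set of colour-preserving pairings. The Gram matrix $G_L(p,q)=N^{\ell(p,q)}$ equals $N^{|L|}(1+O(\hbar))$, so it is invertible. Define
$$C_i(r_i)=\sum_{q\in P(L_i)}G_{L_i}^{-1}(r_i,q)\operatorname{Tr}_q,\qquad
\Delta\operatorname{Tr}_p=\sum_{r\in P_0(L)}N^{\ell(p,r)}\prod_iC_i(r_i). \tag{6}$$

**Lemma 3.** Formula (6) defines a unital $T_0$-linear map $\Delta:T(F)\to T_0\otimes\mathbb C(\hbar)$.

*Proof.* The space $T(F)$ is spanned by products of traces of words. The relations are:

- multilinearity in the letters;
- permuting, rotating and transposing words;
- multiplying adjacent letters of the same colour;
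- deleting a letter $1$, where an empty trace equals $\operatorname{Tr}1=N$.

Formula (6) respects the first two kinds of relation. For transposition, note that transposing a letter and exchanging its two ends leaves every $\operatorname{Tr}_q$ unchanged.

For the other relations, fix a colour $i$ and the pairings $r_j$ for $j\ne i$. The graph $p\cup\bigcup_{j\ne i}r_j$ consists of some number $h$ of loops, together with paths that define a pairing $p'\in P(L_i)$. Since $\ell(p,r)=h+\ell(p',r_i)$,
$$\sum_{r_i}N^{\ell(p,r)}C_i(r_i)=N^h\operatorname{Tr}_{p'}. \tag{7}$$
The right side is the product of the traces of the colour-$i$ words along the loops of $p\cup\iota|_{L_i}\cup\bigcup_{j\ne i}r_j$. It respects multiplication of adjacent letters of colour $i$ and deletion of units of colour $i$.

Adding a word $y$ entirely of colour $i$ multiplies (7) by $\operatorname{Tr}y$. This gives $T_0$-linearity. ∎

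Let $w=a_1\cdots a_m$ be any word whose first and last letters have different colours, and let $W$ be any list of words. Put $u_0=1$ and $v_0=w$, and note that $\sigma_0(w)=-1$. Write $\operatorname{tr}W=\prod_{y\in W}\operatorname{tr}y$. For parameters $\theta,\eta$, define
$$\begin{aligned}
\mathcal L_{\theta,\eta}(w;W)={}&\sum_{k=0}^{m-1}\sigma_k(w)\big[\operatorname{tr}u_k\operatorname{tr}v_k-\epsilon\theta\operatorname{tr}(u_kv_k^t)\big]\operatorname{tr}W\\
&+\eta\sum_{y\in W}\operatorname{tr}(w\nabla y)\operatorname{tr}(W\setminus y).
\end{aligned}$$

**Lemma 4.** $\Delta\mathcal L_{\hbar,\hbar^2}(w;W)=0$.

*Proof.* Let $p$ be the pairing of the $n$ words $w,W$, and let $S$ be the set of ends of colour $i$. Call a $p$-edge *crossing* if exactly one of its ends lies in $S$. The edge $e_0=\{a_m^+,a_1^-\}$ is crossing.

For another crossing edge $e$, there are two other ways to pair the four ends of $e_0$ and $e$. Let $p_e^+$ be the resulting pairing that joins the two ends in $S$, and let $p_e^-$ be the other one. Then
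$$N^{n+1}\mathcal L_{\hbar,\hbar^2}(w;W)=-(N-\epsilon)\operatorname{Tr}_p+\sum_{e\ne e_0}\big(\operatorname{Tr}_{p_e^+}-\operatorname{Tr}_{p_e^-}\big),$$
where inadmissible pairings are omitted in the complex case. To check the signs, let $e=\{b_k^+,b_{k+1}^-\}$. The term without a transpose joins $b_k^+$ to $a_1^-$ and has coefficient $\sigma_k$. The term with a transpose joins $b_{k+1}^-$ to $a_1^-$ and has coefficient $-\sigma_k$.

By (6), it suffices to prove, for each $r\in P_0(L)$, that
$$\sum_{e\ne e_0}\Big(N^{\ell(p_e^+,r)-\ell(p,r)}-N^{\ell(p_e^-,r)-\ell(p,r)}\Big)=N-\epsilon .$$
Orient the loops of $p\cup r$. In the complex case, let the $p$-edges run from $+$ to $-$. Since $r$ preserves $S$, each loop has equally many crossing edges entering and leaving $S$. The re-pairing that respects the orientations is $p_e^+$ if $e$ and $e_0$ cross in opposite directions, and is $p_e^-$ otherwise. In the complex case it is the only admissible one.

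If $e$ lies on a different loop from $e_0$, every re-pairing merges the two loops. The contributions from that loop therefore cancel.

If $e$ lies on the loop of $e_0$, the re-pairing that respects the orientation splits the loop, while the other leaves one loop. So $e$ contributes $N-\epsilon$ if it crosses in the direction opposite to $e_0$, and $-(N-\epsilon)$ otherwise. Since $e_0$ is excluded, there is exactly one more edge of the first kind. ∎

**Lemma 5.** Let $\mathcal R$ be the ring of fractions $f/h$ with $f,h\in\mathbb Z[\theta,\eta]$ and $h(0,0)=1$. There are $\rho_{p,q}\in\mathcal R$, depending only on the pairings and colours, such that
$$\operatorname{tr}_p-\sum_{q\in P_0(L)}\rho_{p,q}(\theta,\eta)\operatorname{tr}_q$$
is an $\mathcal R$-linear combination of elements $\mathcal L_{\theta,\eta}(w;W)$. In the complex case, $\theta$ does not occur.

*Proof.* For each $p\notin P_0(L)$, choose an edge joining different colours. Rotate its word so that this edge joins the last letter to the first. The corresponding element has the form
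$$-\mathcal L_{\theta,\eta}=\operatorname{tr}_p-\sum_{p'\in P(L)}B(p,p')\operatorname{tr}_{p'},\qquad B(p,p')\in\mathbb Z[\theta,\eta].$$
At $\theta=\eta=0$, the entry $B(p,p')$ vanishes unless $p'$ has one more word than $p$. The submatrix $B'$ indexed by $P(L)\setminus P_0(L)$ is therefore nilpotent at the origin. So $\det(1-B')$ has constant term $1$, and $1-B'$ is invertible over $\mathcal R$. Multiplying the system by its inverse proves the claim. ∎

Lemmas 3–5 give
$$\Delta\operatorname{tr}_p=\sum_{q\in P_0(L)}\rho_{p,q}(\hbar,\hbar^2)\operatorname{tr}_q. \tag{8}$$
Thus $\Delta$ takes values in $T_0[[\hbar]]$, and the coefficients in (8) lie in $\mathbb Z[[\hbar]]$. In the complex case they lie in $\mathbb Z[[\hbar^2]]$.

## 5. Proof of Theorem A

Extend the functionals on each $A_i$ by zero to the types outside $\Lambda$. Let $E_i$ be the resulting law, and put
$$E^*=\Big(\bigotimes_iE_i\Big)\Delta .$$
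We show that $E^*$ is a law and that its functionals $\psi_g$ satisfy all three conditions. We then show that each condition determines the functionals.

**Step 1: $E^*$ is a law satisfying (C).** For $q\in P(L_i)$, put
$$c_i(q)=N^{-|L_i|}\sum_{\mathcal V}\prod_{V\in\mathcal V}\sum_gN^{2-2g-n_V}\kappa_g(V),$$
where $\mathcal V$ runs over partitions of the words of $q$, and the cumulants are those of $A_i$. By (1), (2) and the exponential formula,
$$E_i\operatorname{Tr}_p=\sum_qN^{\ell(p,q)}c_i(q).$$
Hence $E_iC_i(r_i)=c_i(r_i)$.

By (6), $E^*\operatorname{Tr}_p$ is then the sum of $N^{\chi(\Sigma)}\prod_V\kappa_{g_V}(V)$ over all diagrams whose white pieces are discs and whose black pieces each have one colour. Its classical cumulants are the sums over connected such diagrams. By Lemma 1 they have the form (5), so they define functionals $\psi_g$ on $F$. By Lemma 3, these extend the given functionals.

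We have also obtained (2) for $\psi$ with all mixed cumulants set to zero. By triangularity, $\psi$ satisfies (C).

**Step 2: $\psi$ satisfies (R).** On $T_0$, the functional $E^*$ is a tensor product. Its mixed classical cumulants therefore vanish, which is the first part of (R).

For the second part, introduce commuting variables $z_y$, for $y\in W$, with $z_y^2=0$. Put
$$Z=\prod_{y\in W}(1+z_y\operatorname{Tr}y),\qquad E_z(f)=E^*(fZ)/E^*(Z).$$
Applying Lemma 4 to all sublists of $W$ gives
$$E_z\Big(\sum_{k=0}^{m-1}\sigma_k(w)\big[\operatorname{Tr}u_k\operatorname{Tr}v_k-\epsilon\operatorname{Tr}(u_kv_k^t)\big]+\sum_yz_y\operatorname{Tr}(w\nabla y)\Big)=0 .$$
Since $Z=\exp(\sum z_y\operatorname{Tr}y)$, the coefficient of $\prod_{y\in W'}z_y$ in an $E_z$-cumulant is the $E^*$-cumulant with the extra arguments $\operatorname{Tr}y$, $y\in W'$.

Write $E_z(\operatorname{Tr}u_k\operatorname{Tr}v_k)$ as a covariance plus a product of means. Then take the coefficient of $N^{3-2g-n}\prod_{y\in W}z_y$. The term $k=0$ contributes $-\psi_g(w,W)+\epsilon\psi_{g-1/2}(w,W)$. We obtain (3) for $\psi$, except that the primed sum is unrestricted. This holds whenever the first and last letters of $w$ have different colours.

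It remains to show that $\psi_0(u_k)=\psi_0(v_k)=0$ when $w$ is reduced and $1\le k<m$. We prove by induction on $r$ that $\psi_0(b_1\cdots b_r)=0$ whenever the letters are centred and consecutive colours differ. The case $r=1$ is clear.

If $b_1$ and $b_r$ have different colours, the identity just obtained, in type $(0,1)$, expresses this moment through shorter ones that vanish. Otherwise $r\ge3$. Write $b_rb_1=b+\psi_0(b_rb_1)1$ with $b$ centred. Traciality and the induction hypothesis again give zero. This proves (R).

**Step 3: $\psi$ satisfies (S).** Write (6) as $\Delta\operatorname{Tr}_p=\sum_{q\in P_0(L)}H(p,q)\operatorname{Tr}_q$, where
$$H(p,q)=\sum_{r\in P_0(L)}N^{\ell(p,r)}\prod_iG_{L_i}^{-1}(r_i,q_i).$$
Let $E^\omega$ be the law of Step 1 for the algebras $\mathbb C[x_i]/(x_i^2)$. Its functionals are the $\omega_g$, by Step 2 and the uniqueness statement for (R) in Step 4.

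When all letters are $x_i$'s and $q\in P_0(L)$, we have $E^\omega\operatorname{Tr}_q=N^{|L|}\mathbf 1[q=\iota]$. Therefore
$$E^\omega\operatorname{Tr}_p=N^{|L|}H(p,\iota).$$
The definition of $H$ uses the colours of the ends, and their signs in the complex case, but it does not use $\iota$. We may therefore regard the arcs of any $q\in P_0(L)$ as the letters in this identity. This gives
$$\Delta\operatorname{Tr}_p=N^{-|L|}\sum_{q\in P_0(L)}E^\omega\Big[\prod_{\text{white loops}}\operatorname{Tr}(\text{word of the loop})\Big]\operatorname{Tr}_q. \tag{9}$$

Apply $\bigotimes E_i$ and expand both expectations in classical cumulants using (5). By (1) and the exponential formula,
$$\psi_g(w_1,\dots,w_n)=\sum\ \prod_{U\text{ white}}\omega_{g_U}(U)\prod_{V\text{ black}}\varphi_{g_V}(V). \tag{10}$$
The sum is over all diagrams of type $(g,n)$ in which each black piece has one colour.

Now let the words be reduced. A black disc with one letter has weight zero. Consider the $p$-edge of a one-letter word of colour $i$. If its ends are not also joined by an arc, its white word contains $x_i^2=0$. If they are, its white word is $x_i$.

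By $T_0$-linearity, $E^\omega(f\operatorname{tr}x_i)=E^\omega(f)$ for all $f$. So a piece containing the white word $x_i$ has weight zero unless it is a disc. Only spoke diagrams remain, which proves (S).

By (8), the moments $E^\omega\operatorname{tr}_p$ of words in the $x_i$ lie in $\mathbb Z[[\hbar]]$. So do their cumulants. Together with Lemma 2, this proves part 3 of the theorem.

**Step 4: each condition determines the functionals.** Let $\varphi$ be any $\Lambda$-space structure on $F$ that extends the given ones.

Modulo commutators, $F$ is spanned by $1$ and the reduced words. This follows by induction on length: merge cyclically adjacent letters of the same colour, and note that centring the letters changes a word by a combination of shorter words. It therefore suffices to compare $\varphi$ and $\psi$ on reduced words.

- If $\varphi$ satisfies (R), induct on $2g-2+n$. When all words have length one, the value is either given or zero. Otherwise, use symmetry to put a longer word first, and apply (3). Thus $\varphi=\psi$ on $\Lambda$.
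- If $\varphi$ satisfies (S), then (4) gives $\varphi=\psi$ on $\Lambda$ directly.
- If $\varphi$ satisfies (C) on transpose-stable generating sets, then (2) gives $\varphi=\psi$ on all words in the generators. These words and $1$ span $F$.

Conversely, if $\varphi=\psi$ on $\Lambda$, all three conditions hold, because they involve only types in $\Lambda$. This proves part 1. For part 2, pull the functionals of the ambient space back along $F\to A$. ∎

## 6. The rules in low order

First-order freeness gives, for distinct colours $i,j,k,l$,
$$\omega_0(x_ix_j)=\omega_0(x_ix_jx_k)=\omega_0(x_ix_jx_kx_l)=1,$$
$$\omega_0(x_ix_jx_ix_k)=0,\qquad \omega_0(x_ix_jx_ix_j)=-1 .$$

**The known cases.** In type $(0,1)$ the total defect is negative, so there are no spoke diagrams. This is Voiculescu's rule for traces.

In types $(0,2)$ and $(\frac12,1)$ the total defect is zero. If a one-letter word occurs, Lemma 2 gives zero unless all the words are single letters of one colour. Otherwise every piece is a bigon. Then $q$ commutes with $p$ and $\iota$, so it is a symmetry of the boundary circles, and it reverses no edge.

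For two circles, $q$ must exchange them. The moment vanishes for unequal lengths, and for equal lengths
$$\varphi_0(a_1\cdots a_m,\,b_1\cdots b_m)=\sum_{k=1}^m\prod_{j=1}^m\varphi_0(a_jb_{k-j})+\epsilon\sum_{k=1}^m\prod_{j=1}^m\varphi_0(a_jb_{k+j}^t).$$
This is second-order freeness, so Theorem A contains the main theorem of [R2].

For one circle, $q$ must be the half-turn. The moment vanishes for odd length at least three, and
$$\varphi_{1/2}(a_1\cdots a_{2k})=\epsilon\prod_{j=1}^k\varphi_0(a_ja_{j+k}^t).$$
For $\epsilon=1$ this is the tracial form of the rule in [CM].

**Corollary (third order).** Mixed cumulants of genus zero and orders at most three vanish if and only if the subalgebras are second-order free and the following holds. For reduced words, $\varphi_0(w_1,w_2,w_3)$ is the sum over spoke diagrams of type $(0,3)$ of the product of the weights below. The defects in each diagram sum to $2$, and trivial discs have weight $1$.

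| Piece (nontrivial arcs only) | Defect | Weight |
|---|---|---|
| black disc with $d=2,3,4$ arcs | $d-2$ | $\varphi_0(c_1\cdots c_d)$ |
| black annulus with one arc | $1$ | $\varphi_0(c_1,c_2)$ |
| black annulus with two arcs | $2$ | $\varphi_0(c_1,c_2)$ or $\varphi_0(c_1c_2,c_3)$ |
| black pair of pants with no arcs | $2$ | $\varphi_0(c_1,c_2,c_3)$ |
| white disc with $d=2,3$ arcs | $d-2$ | $1$ |
| white disc with four arcs, of $j$ colours | $2$ | $j-3$ |

Here the $c$'s are the letters read on the piece, transposed where appropriate.

*Proof.* All pieces have genus zero by Lemma 1, and defect at most $2$ by Lemma 2. A white piece with several loops has at least four arcs, hence defect at least $4$. The table lists the remaining possibilities. Now apply Theorem A. ∎

For example, in the complex case, centred $a\in A_1$ and $b\in A_2$ of variance one satisfy
$$\varphi_0(abab,ab,ab)=2\varphi_0(a^4)+2\varphi_0(b^4)-4 .$$

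**Two subalgebras, any planar order.** Here all white weights have a closed form. Apply (7) with $i=2$ to the words $(x_1x_2)^{d_1},\dots,(x_1x_2)^{d_k}$. Since $x_2^2=0$, only one pairing $r_1$ contributes. The joint moment of their traces is therefore $N^{2d}\operatorname{Wg}(d_1,\dots,d_k)$, where $d=\sum d_j$ and $\operatorname{Wg}$ is the Weingarten function. The known leading term of its cumulants ([C, CS]; the coefficient $\gamma$ in [R2]) gives
$$\omega_0\big((x_1x_2)^{d_1},\dots,(x_1x_2)^{d_k}\big)=(1+\epsilon)^{k-1}(-1)^{d-k}\frac{(2d+k-3)!}{(2d)!}\prod_{j=1}^k\frac{(2d_j)!}{d_j!\,(d_j-1)!}.$$

## 7. Proof of Theorem B

### Existence

Lemma 3 gives (U1), and (U2) is immediate from (6). For (U4), regard the two states as laws and apply Steps 1 and 2 of Section 5. Modulo $\hbar$, any law is the character given by its functional of type $(0,1)$, and here that functional is the free product.

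For (U3), take letters from $A_1,A_2,A_3$. To compute $\Delta_{A_1*A_2,A_3}$, treat colours $1$ and $2$ as a single colour $12$. Multiplying the formula (6) for $\Delta_{A_1,A_2}$ by $G_{L_{12}}^{-1}$ gives
$$\Delta_{A_1,A_2}C_{12}(r)=\begin{cases}C_1(r_1)C_2(r_2)&\text{if }r\text{ preserves colours }1\text{ and }2,\\0&\text{otherwise.}\end{cases}$$
So $(\Delta_{A_1,A_2}\otimes1)\Delta_{A_1*A_2,A_3}$ is the three-colour map (6). The same holds for the other bracketing.

Finally, the substitutions in the theorem preserve (U1)–(U4).

### Classification

Let $\Delta'$ be a universal deformation. We adjoin a variable $\xi$ and use the fact that inner derivations vanish on traces. Associativity then forces the identity of Lemma 4.

**Step 1: integrating out $\xi$.** Take $\mathbb C[\xi]$, with $\xi^t=-\xi$ in the real case. Let $\tau$ be the state with $\tau(\xi^2)=1$ and $\tau(\xi^k)=0$ for all other $k\ge1$. The map
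$$\Gamma=(\tau\otimes1)\Delta'_{\mathbb C[\xi],B}$$
is $T(B)$-linear and natural in $B$.

We claim that there are $\alpha,\beta,\gamma,\mu\in\mathbb C[[\hbar]]$ such that, for all $B$ and all $u,v\in B$,
$$\begin{aligned}
\Gamma\operatorname{tr}(\xi u\xi v)&=\alpha\operatorname{tr}u\operatorname{tr}v+\beta\operatorname{tr}(uv)+\epsilon\gamma\operatorname{tr}(uv^t),\\
\Gamma\big[\operatorname{tr}(\xi u)\operatorname{tr}(\xi v)\big]&=\mu\big[\operatorname{tr}(uv)-\epsilon\operatorname{tr}(uv^t)-(1-\epsilon)\operatorname{tr}u\operatorname{tr}v\big].
\end{aligned}\tag{11}$$
In the complex case we set $\gamma=0$.

By naturality, it suffices to take $B$ free on $u,v$, together with their transposes in the real case. Naturality under rescaling $u$ and $v$ shows that both left sides have bidegree $(1,1)$. That part of $T(B)$ has the basis $\operatorname{tr}u\operatorname{tr}v$, $\operatorname{tr}(uv)$ and, in the real case, $\operatorname{tr}(uv^t)$. This gives the first formula.

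In the real case, the second left side changes sign under $v\mapsto v^t$. In the complex case, it vanishes for $v=1$, by (U1). This gives the second formula.

By (U4), $\alpha\equiv1$ and $\beta\equiv\gamma\equiv\mu\equiv0$ modulo $\hbar$. Put
$$\theta=-\gamma/\alpha,\qquad \eta=\mu/\alpha .$$
Both lie in $\hbar\mathbb C[[\hbar]]$.

**Step 2: in the real case, $\eta=\theta^2$.** Define $\Gamma'=(1\otimes\tau)\Delta'_{B,\mathbb C[\xi']}$ using a second variable $\xi'$. It satisfies (11) with constants $\alpha',\beta',\gamma',\mu'$. By (U3), $\Gamma\Gamma'=\Gamma'\Gamma$ on $T(\mathbb C[\xi]*B*\mathbb C[\xi'])$.

Take $B$ free on $b_1,\dots,b_4$ and their transposes, and let
$$f=\operatorname{tr}(\xi b_1\xi'b_2\xi b_3\xi'b_4).$$
Write $[1\bar3]$ for $\operatorname{tr}(b_1b_3^t)$, and similarly for other traces. Two applications of (11) give
$$\begin{aligned}
\Gamma'\Gamma f={}&\alpha\mu'\big([1432]-[1\bar3\bar42]\big)\\
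&+\beta\big(\alpha'[14][23]+\beta'[1234]+\gamma'[1\bar3\bar24]\big)\\
&-\gamma\big(\alpha'[1\bar3][2\bar4]+\beta'[12\bar4\bar3]+\gamma'[14\bar2\bar3]\big),\\[4pt]
\Gamma\Gamma'f={}&\alpha'\mu\big([1432]-[14\bar2\bar3]\big)\\
&+\beta'\big(\alpha[12][34]+\beta[1234]+\gamma[12\bar4\bar3]\big)\\
&-\gamma'\big(\alpha[1\bar3][2\bar4]+\beta[1\bar3\bar24]+\gamma[1\bar3\bar42]\big).
\end{aligned}$$
The distinct monomials displayed are linearly independent. Comparing the coefficients of $[1\bar3][2\bar4]$ and $[14\bar2\bar3]$ gives
$$\gamma\alpha'=\gamma'\alpha,\qquad \gamma\gamma'=\alpha'\mu .$$
Since $\alpha'$ is invertible, $\alpha\mu=\gamma^2$. That is, $\eta=\theta^2$.

**Step 3: $\Delta'_{A,B}\mathcal L_{\theta,\eta}(w;W)=0$** whenever $w$ begins with a letter of $A$ and ends with a letter of $B$.

By naturality, we may assume that $A$ is free on the letters of its colour, together with their transposes in the real case. For $z\in\mathbb C$, define an endomorphism $h_z$ of $\mathbb C[\xi]*A$ on the generators by
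$$h_z(\xi)=\xi,\qquad h_z(a)=a+z[\xi,a].$$
It respects the transpose, because $[\xi,a]^t=[\xi,a^t]$.

Let $\partial$ be its derivative at $z=0$, extended by zero on $B$, and extended as a derivation to the trace algebras. Apply (U2) to $h_z$. Each coefficient of $\hbar$ is polynomial in $z$, so we may differentiate:
$$\Delta'_{\mathbb C[\xi]*A,B}\,\partial=(\partial\otimes1)\,\Delta'_{\mathbb C[\xi]*A,B}.$$
On $\mathbb C[\xi]*A$, the derivation $\partial$ is the inner derivation $[\xi,\cdot\,]$. It therefore vanishes on $T(\mathbb C[\xi]*A)$, and the right side is zero. Using (U3) and applying $\tau$, we obtain
$$\Delta'_{A,B}\,\Gamma\,\partial=0 .$$

The Leibniz rule gives
$$\begin{aligned}
-\partial\big(\operatorname{tr}(\xi w)\operatorname{tr}W\big)={}&\sum_{k=0}^{m-1}\sigma_k(w)\operatorname{tr}(\xi u_k\xi v_k)\operatorname{tr}W\\
&+\sum_{y\in W}\operatorname{tr}(\xi w)\operatorname{tr}(\xi\,Dy)\operatorname{tr}(W\setminus y).
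\end{aligned}\tag{12}$$
Apply $\Gamma$ using (11). The terms with $\beta$ cancel, since $\sum_k\sigma_k(w)=0$. The terms with $1-\epsilon$ vanish, since $\operatorname{tr}(Dy)=0$. What remains is $\alpha\mathcal L_{\theta,\eta}(w;W)$. As $\alpha$ is invertible, the claim follows.

**Step 4: conclusion.** With two colours, the distinguished words in the proof of Lemma 5 can all be chosen to begin in $A$. Step 3, Lemma 5 and (U1) then give
$$\Delta'\operatorname{tr}_p=\sum_q\rho_{p,q}(\theta,\eta)\operatorname{tr}_q .$$
By (8) and Step 2, this is the asserted substitution.

To see that the parameter is unique, evaluate on states for which $a$ and $b$ are centred and of variance one, and symmetric in the real case. By Section 6:

- in the real case, $\operatorname{tr}(abab)$ has value $\theta+O(\theta^2)$ and $(\operatorname{tr}ab)^2$ has value $2\theta^2+O(\theta^3)$;
- in the complex case, $(\operatorname{tr}ab)^2$ has value $\eta+O(\eta^2)$.

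These are fixed power series evaluated at the parameter. Those with linear leading term are invertible under composition, so they determine it.

The second-order normalization now forces $\theta=\pm\hbar+O(\hbar^2)$, or $\eta=\hbar^2+O(\hbar^3)$. In the complex case put $\theta=\sqrt\eta=\hbar+O(\hbar^2)$. Changing the formal variable between $\hbar$ and $\theta$ takes laws to laws. It preserves genus-zero functionals, because these are the coefficients of the even powers $\hbar^{2n-2}$ in the cumulants of normalized traces. This proves the last assertion. ∎

## 8. Unitary, orthogonal and symplectic matrices

Consider $M\times M$ complex random matrices with all moments finite. Let $\operatorname{tr}$ be the normalized trace. We use one of three settings.

| Group | Theory | $X^t$ | $\hbar$ |
|---|---|---|---|
| unitary | complex | none | $1/M$ |
| orthogonal | real | $X^T$ | $1/M$ |
| compact symplectic, $M$ even | real | $JX^TJ^{-1}$ | $-1/M$ |

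Here $J$ is the standard symplectic form. For a quaternionic matrix in complex form, the last line gives the quaternionic adjoint, and $\operatorname{tr}$ is the real part of its normalized trace.

Say that a family has a *$\Lambda$-limit* if the following holds for all polynomials $P_j$ in the matrices and their transposes. The quantity
$$\hbar^{2-2n}\operatorname{cum}(\operatorname{tr}P_1,\dots,\operatorname{tr}P_n)$$
is bounded for every $n$, and equals $\sum_{h\le g}\hbar^{2h}\varphi_h(P_1,\dots,P_n)+o(|\hbar|^{2g})$ when $(g,n)\in\Lambda$.

The next statement is essentially known in the unitary case [CMSS, BCGLS], and in the orthogonal case for genus zero and for type $(\frac12,1)$ [R2, CM].

**Proposition.** Suppose finitely many independent families are each invariant in law under conjugation by the group, and each has a $\Lambda$-limit. Then their union has a $\Lambda$-limit, in which they are $\Lambda$-free.

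*Proof.* The joint law is invariant under conjugating family $i$ alone. Differentiate $\mathbb E[\operatorname{tr}(Yw)\operatorname{tr}W]$, with $Y$ fixed, along such a conjugation in a direction $X$ of the Lie algebra. The right side of (12), with its first $\xi$ replaced by $Y$ and its second by $X$, then has expectation zero. By linearity, $X$ may lie in the complexified Lie algebra.

Take $Y=e_{ba}$ and $X=e_{ab}-\epsilon e_{ab}^t$, where the $e_{ab}$ are matrix units. We have $\sum e_{ba}ue_{ab}=M(\operatorname{tr}u)1$ and $\sum e_{ba}ue_{ab}^t=\pm u^t$, with the minus sign in the symplectic case. Hence
$$\frac1M\sum_{a,b}\operatorname{tr}(YuXv)=\operatorname{tr}u\operatorname{tr}v-\epsilon\hbar\operatorname{tr}(uv^t),$$
$$\frac1M\sum_{a,b}\operatorname{tr}(Yu)\operatorname{tr}(Xv)=\hbar^2\operatorname{tr}\big(u(v-\epsilon v^t)\big).$$
Thus $\mathbb E\mathcal L_{\hbar,\hbar^2}=0$. By Lemma 5 and (8), $\mathbb Ef=\mathbb E\Delta f$ for each trace polynomial $f$ and all large $M$.

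Expand (9) in classical cumulants. By independence, the rescaled $n$th cumulant is a finite sum over connected diagrams with all $g_X=0$ and with each black piece of one colour. A diagram of genus $g_0$ contributes $\hbar^{2g_0}$ times a product of rescaled cumulants, one for each piece. The white factors are rational in $\hbar$ and regular at zero, and the black factors are bounded. This proves boundedness.

Now let $(g,n)\in\Lambda$. Terms with $g_0>g$ are negligible. If $g_0\le g$, raising the genus of any one piece to $g-g_0$ produces a diagram of type $(g,n)$. By Lemma 1, $(g-g_0,n_X)\in\Lambda$ for every piece, so every factor has an expansion to the required accuracy. Multiplying these expansions gives (10), which is the formula for the free product. ∎
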